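\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\S{\mathbb S}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\O{\mathcal O}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Decay in anisotropic thermo-elasticity]{Decay in anisotropic thermo-elasticity\\ by an explicit multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wirth's $L^p$--$L^q$ decay estimate for thermo-elastic cubic media. One energy identity shows that each Fourier mode is damped at a rate controlled by the squared distance of its direction from the mirror planes of the cube, and the estimate follows by integration. No non-degeneracy conditions are needed.

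The same identity leads to the faster rate for generic hexagonal media. We also find exceptional hexagonal media for which that rate fails.
\end{abstract}

\maketitle

\section{Introduction}
Decay estimates for isotropic thermo-elasticity rest on the Helmholtz decomposition, see Jiang--Racke \cite{JR}. For crystals this decomposition does not decouple the equations. Reissig and Wirth \cite{RW}, \cite{W2} developed a spectral approach in two space dimensions, and Wirth \cite{W} carried it over to three. Our aim is to prove the main result of \cite{W}, the decay estimate for cubic media, by an elementary energy argument.

The displacement $U$ and the temperature $\theta$ solve
\begin{subequations}\label{eq:CP}
\begin{align}
 U_{tt}+A(\D)U+\gamma\nabla\theta&=0,\\
 \theta_t-\kappa\Delta\theta+\gamma\nabla\cdot U_t&=0
\end{align}
\end{subequations}
for $t\ge0$ and $x\in\R^n$, with $(U,U_t,\theta)=(U_1,U_2,\theta_0)$ at $t=0$. Throughout we assume that
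\begin{itemize}
\item $\kappa>0$ and $\gamma\in\R\setminus\{0\}$;
\item $A(\xi)=|\xi|^2A(\eta)$, where $\eta=\xi/|\xi|$, is one of the two symbols below;
\item the real symmetric matrix $A(\eta)$ is positive definite for every $\eta\in\S^{n-1}$.
\end{itemize}

\begin{expl} {\sl Cubic media} have $A_{ii}(\eta)=\mu+(\tau-\mu)\eta_i^2$ and $A_{ij}(\eta)=(\lambda+\mu)\eta_i\eta_j$ for $i\ne j$. Equivalently,
\begin{equation}\label{eq:cubic}
 A(\eta)=\mu I+a\diag(\eta_1^2,\dots,\eta_n^2)+b\,\eta\otimes\eta,
 \qquad a=\tau-\lambda-2\mu,\quad b=\lambda+\mu.
\end{equation}
The medium is isotropic if $a=0$.
\end{expl}

\begin{expl} {\sl Hexagonal media} are defined for $n=3$. Writing $\bar u=(u_1,u_2)$ for the horizontal part of a vector, their symbol is given by
\begin{multline}\label{eq:hex}
 A(\eta)u\cdot u=\tau_1(\bar\eta\cdot\bar u)^2+2\lambda_2(\bar\eta\cdot\bar u)\eta_3u_3+\tau_2\eta_3^2u_3^2\\
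 +\mu|\eta_3\bar u+u_3\bar\eta|^2+\tfrac12(\tau_1-\lambda_1)(\eta_1u_2-\eta_2u_1)^2 .
\end{multline}
\end{expl}

Put $V=(\sqrt{A(\D)}U,U_t,\theta)$, $V_0=V(0,\cdot)$ and $\|f\|_{p,r}=\|\langle\D\rangle^rf\|_p$. The result in question, \cite[Cor.~4.6]{W}, says that for three-dimensional cubic media
\begin{equation}\label{eq:main}
 \|V(t,\cdot)\|_q\lesssim(1+t)^{-\frac12(\frac1p-\frac1q)}\|V_0\|_{p,r}
\end{equation}
whenever
\begin{equation}\label{eq:range}
 1<p\le2,\qquad \tfrac1p+\tfrac1q=1,\qquad r>3\big(\tfrac1p-\tfrac1q\big).
\end{equation}
The proof in \cite{W}, the only one known to us, expands the eigenvalues and eigenprojections of a $7\times7$ symbol in several regimes and blows up the conic and uniplanar points of the Fresnel surface. It then applies oscillatory integral techniques of Sugimoto \cite{Sug} and Liess (see, e.g., \cite{Lie}). None of this is required here, because heat conduction alone produces the rate \eqref{eq:main}. We also avoid the restrictions imposed in the course of that proof, such as $\lambda+\mu\ne0$, $\tau\ne\mu$ and the exclusion of certain values of $\gamma$. The finer micro-local rates of \cite[Thms.~4.2, 4.3, 4.5]{W} are neither used nor reproved.

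The general ideas we use are known. Skew-symmetric compensating matrices in Fourier space go back to Kawashima and his collaborators \cite{UKS}, \cite{SK}, and related multipliers for coupled oscillators appear in \cite{ACK}. Beauchard and Zuazua \cite{BZ} constructed Lyapunov functionals whose decay rate degenerates in some directions. In \cite{RW} the rate $t^{-1/2}$ is obtained by integrating a quadratically vanishing damping over the directions. What we add is the explicit matrix \eqref{eq:K}, which gives the quadratic rate uniformly, including near the singular points of the Fresnel surface.

Sections~\ref{sec2} and~\ref{sec3} contain the complete proof of \eqref{eq:main}. Section~\ref{sec4} is a supplement on the hexagonal estimate \cite[Cor.~4.7]{W}. For components which decouple from the temperature, and only for these, we quote the classical estimate for the wave equation in $\R^3$ (see \cite{Bre}): under \eqref{eq:range},
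\begin{equation}\label{eq:wave}
 \|\e^{\pm\i t|\D|}f\|_q\lesssim(1+t)^{-(\frac1p-\frac1q)}\|f\|_{p,r}.
\end{equation}
It is not used for anisotropic cubic media.

\section{Treatment of a fixed direction}\label{sec2}
Define the propagator by $\hat V(t,\xi)=S(t,\xi)\hat V_0(\xi)$. Fix $\xi=\rho\eta$ with $\rho=|\xi|>0$ and set
\begin{equation}\label{eq:T}
 s=\rho t,\qquad k=\kappa\rho,\qquad m=\frac{k}{(1+k)^2},\qquad T=ms=\frac{\kappa\rho^2t}{(1+\kappa\rho)^2}.
\end{equation}
Primes denote derivatives in $s$, and $A=A(\eta)$. For $u=\rho\hat U$, $v=\hat U_t$ and $\vartheta=\i\hat\theta$ the system \eqref{eq:CP} becomes
\begin{equation}\label{eq:ode}
 u'=v,\qquad v'=-Au-\gamma\vartheta\eta,\qquad \vartheta'=\gamma\,\eta\cdot v-k\vartheta.
\end{equation}
The coefficients are real, so it suffices to estimate real solutions. Their energy $E=|\hat V|^2=Au\cdot u+|v|^2+\vartheta^2$ satisfies $E'=-2k\vartheta^2$. Hence $\|S\|\le1$ and
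\begin{equation}\label{eq:diss}
 \int_0^\infty(1+k)^2\vartheta^2\,\d s\le\frac{E(0)}{2m}.
\end{equation}
The next lemma reduces the decay of $E$ to linear algebra.

\begin{lem}[Multiplier estimate]\label{lem:mult}
Let $0<\delta\le1$. Assume that a real skew-symmetric matrix $K$ and a real vector $\ell$ satisfy
\begin{gather}
 |v|^2=Kv\cdot Av+(\eta\cdot v)(\ell\cdot v)\qquad\text{for all real $v$},\label{eq:id}\\
 \|K\|\le C_0\delta^{-2},\qquad |K\eta|+|\ell|\le C_0\delta^{-1}.\label{eq:size}
\end{gather}
Then
\begin{equation}\label{eq:decay}
 \int_0^\infty E\,\d s\le\frac{C}{m\delta^2}E(0),\qquad \|S(t,\xi)\|\le2\e^{-c\delta^2T},
\end{equation}
where $C,c>0$ depend only on $C_0$, $\gamma$ and upper bounds for $\|A\|$ and $\|A^{-1}\|$.
\end{lem}

\begin{proof}
From \eqref{eq:ode} and $KAu\cdot Au=0$ we obtain
\begin{align*}
 (Kv\cdot Au)'&=Kv\cdot Av-\gamma\vartheta\,K\eta\cdot Au,\\
 (\gamma^{-1}\vartheta\,\ell\cdot v)'&=(\eta\cdot v)(\ell\cdot v)+\gamma^{-1}\vartheta\,\ell\cdot(v'-kv),\\
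 (u\cdot v)'&=|v|^2-Au\cdot u-\gamma\vartheta\,\eta\cdot u.
\end{align*}
Let $\Phi=2Kv\cdot Au+2\gamma^{-1}\vartheta\,\ell\cdot v-u\cdot v$. Since $u$, $v$, $v'$ and $\vartheta$ are $\O(E^{1/2})$, conditions \eqref{eq:id} and \eqref{eq:size} give
\[
 |\Phi|\lesssim\delta^{-2}E,\qquad |\Phi'-E|\lesssim\delta^{-1}(1+k)|\vartheta|E^{1/2}.
\]
By Young's inequality, $E\le2\Phi'+C_1\delta^{-2}(1+k)^2\vartheta^2$. Integrating this and using \eqref{eq:diss}, $E(s)\le E(0)$ and $m\le1$ proves the first estimate.

As $E$ is non-increasing, it follows that $sE(s)\le CE(0)/(m\delta^2)$. So the norm $E^{1/2}$ of every solution is at least halved on each interval of length $4C/(m\delta^2)$. Iteration gives the second estimate.
\end{proof}

\begin{rem}\label{rem:sub}
If $H\subset\R^n$ is an $A$-invariant subspace containing $\eta$, then \eqref{eq:ode} restricts to $u,v\in H$. The lemma applies to this smaller system, with \eqref{eq:id} required only on $H$.
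\end{rem}

\section{Dispersive estimates for cubic media}\label{sec3}
\subsection{The multiplier}
Up to a constant factor, the distance of $\eta\in\S^{n-1}$ from the mirror planes of the cube is
\[
 \delta(\eta)=\min_{i\ne j}\big\{|\eta_i|,\ |\eta_i-\eta_j|,\ |\eta_i+\eta_j|\big\}.
\]

\begin{prop}\label{prop:cubic}
For a cubic medium with $a\ne0$ there is $c>0$ such that
\begin{equation}\label{eq:pointwise}
 \|S(t,\xi)\|\le2\e^{-c\,\delta(\eta)^2T}\qquad\text{for all $t\ge0$, $\xi\ne0$}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\delta=\delta(\eta)>0$. Define $K_{ii}=0$ and
\begin{equation}\label{eq:K}
 K_{ij}=\frac{\eta_i^2+\eta_j^2}{a\,\eta_i\eta_j(\eta_j^2-\eta_i^2)}\quad(i\ne j),
 \qquad \ell=\Big(\frac1{\eta_1},\dots,\frac1{\eta_n}\Big)+bK\eta.
\end{equation}
The matrix $K$ is skew-symmetric, so \eqref{eq:cubic} gives
\begin{align*}
 Kv\cdot Av&=a\sum_{i<j}K_{ij}(\eta_i^2-\eta_j^2)v_iv_j-b(\eta\cdot v)(K\eta\cdot v),\\
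 (\eta\cdot v)(\ell\cdot v)&=|v|^2+\sum_{i<j}\frac{\eta_i^2+\eta_j^2}{\eta_i\eta_j}v_iv_j+b(\eta\cdot v)(K\eta\cdot v).
\end{align*}
The sum of these two lines is \eqref{eq:id}.

To check \eqref{eq:size}, let $x$ be the larger and $y$ the smaller of $|\eta_i|$, $|\eta_j|$. Then $y\ge\delta$, $x-y\ge\delta$ and $x^2+y^2\le x(x+y)$. Therefore
\[
 |aK_{ij}|\le\frac1{y(x-y)}\le\frac1{\delta^2},\qquad
 |aK_{ij}\eta_j|\le\frac{x}{y(x-y)}=\frac1y+\frac1{x-y}\le\frac2\delta.
\]
Together with $|\eta_j|^{-1}\le\delta^{-1}$ this yields \eqref{eq:size} with $C_0$ independent of $\eta$. Now apply Lemma~\ref{lem:mult}.
\end{proof}

\begin{rem}
For $n=3$ the co-ordinate axes are the uniplanar directions of \cite{W}, and near them $K$ can really be of size $\delta^{-2}$. This does no harm because only $K\eta$ is squared in Young's inequality. At angular distance $\epsilon$ from an axis, along a ray lying in no mirror plane, \eqref{eq:pointwise} gives damping of order at least $\epsilon^2$. This term is missing from the expansion in \cite[Prop.~3.7]{W}.
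\end{rem}

\subsection{Integration over frequencies}

\begin{thm}[Anisotropic cubic media]\label{thm:cubic}
Let $n\ge2$ and let the medium be cubic with $a\ne0$. Then \eqref{eq:main} holds for all $1\le p\le2\le q\le\infty$ and $r>n(1/p-1/q)$.
\end{thm}

\begin{proof}
For $p=q=2$ use $\|S\|\le1$. Otherwise define $d\in[1,\infty)$ by $1/d=1/p-1/q$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{eq:HY}
 \|V(t,\cdot)\|_q\lesssim\|\langle\xi\rangle^{-r}S(t,\xi)\|_{L^d(\d\xi)}\,\|V_0\|_{p,r}.
\end{equation}
The function $\delta$ is the minimum of the moduli of finitely many non-zero linear forms. Using for each of them the latitude $\psi$ above its kernel, we get from \eqref{eq:pointwise} and \eqref{eq:T}
\[
 \int_{\S^{n-1}}\|S(t,\rho\eta)\|^d\,\d\eta
 \lesssim\int_0^{\pi/2}\e^{-cT\sin^2\psi}\,\d\psi
 \lesssim(1+T)^{-\frac12}\lesssim\frac{1+\rho}{\rho}(1+t)^{-\frac12}.
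\]
Consequently
\[
 \|\langle\xi\rangle^{-r}S(t,\xi)\|_{L^d(\d\xi)}^d\lesssim(1+t)^{-\frac12}\int_0^\infty\rho^{n-2}(1+\rho)^{1-rd}\,\d\rho.
\]
The integral is finite because $n\ge2$ and $rd>n$. Insert this into \eqref{eq:HY}.
\end{proof}

The isotropic case is set aside in \cite[Rem.~3.1]{W}, but it is easily included.

\begin{cor}[Wirth's estimate]\label{cor:cubic}
Every three-dimensional cubic medium satisfies \eqref{eq:main} for all exponents \eqref{eq:range}.
\end{cor}

\begin{proof}
Only $a=0$ remains. In this case $H=\R\eta$ is invariant, and Remark~\ref{rem:sub} applies with $K=0$, $\ell=\eta$ and $\delta=1$. Thus the temperature and the curl-free part of $U$ obey \eqref{eq:pointwise}, and the previous proof covers them. The divergence-free part solves $U_{tt}=\mu\Delta U$. It is covered by \eqref{eq:wave}, since the Helmholtz projection is bounded on $L^p$.
\end{proof}

\section{Hexagonal media}\label{sec4}
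For hexagonal media, \cite[Cor.~4.7]{W} asserts the faster rate
\begin{equation}\label{eq:hexrate}
 \|V(t,\cdot)\|_q\lesssim(1+t)^{-(\frac1p-\frac1q)}\|V_0\|_{p,r}
\end{equation}
in the range \eqref{eq:range}. Put $a_j=\tau_j-\lambda_2-2\mu$ for $j=1,2$. We assume $a_1a_2\ne0$ in this section; the limiting cases $a_1a_2=0$ are not treated. We call the medium {\em exceptional} if
\begin{equation}\label{eq:exc}
 a_1a_2>0\qquad\text{and}\qquad a_1^2+\mu(a_1+a_2)=0.
\end{equation}
We will show that \eqref{eq:hexrate} holds in the whole range if and only if the medium is not exceptional.

\subsection{Reduction to a meridian plane}
Write $\xi=(R\cos\phi,R\sin\phi,Z)$ with $R=\rho\cos\psi$, $Z=\rho\sin\psi$ and $|\psi|\le\pi/2$. Let $e_\psi=\partial_\psi\eta$ and $e_\phi=(-\sin\phi,\cos\phi,0)$. By \eqref{eq:hex}, $e_\phi$ is an eigenvector of $A(\xi)$ with eigenvalue $\frac12(\tau_1-\lambda_1)R^2+\mu Z^2$. This component decouples and solves a wave equation after a linear change of variables. The entries of the projection $e_\phi\otimes e_\phi$ are products of Riesz transforms in $\bar x$, hence bounded on $L^p(\R^3)$. So this component satisfies \eqref{eq:hexrate} by \eqref{eq:wave}.

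In the basis $e_\psi,\eta$ of the remaining plane, $A(\eta)$ has the matrix $\left(\begin{smallmatrix}\omega^2&\beta\\ \beta&\alpha\end{smallmatrix}\right)$. Its entries are trigonometric polynomials in $\psi$, with
\begin{equation}\label{eq:beta}
 \omega^2=\mu+(a_1+a_2)\cos^2\psi\sin^2\psi,\qquad
 \beta=\cos\psi\sin\psi\,(a_2\sin^2\psi-a_1\cos^2\psi).
\end{equation}
All zeros of $\beta$ are simple. They lie at the poles $\psi=\pm\pi/2$, at the equator $\psi=0$ and, if $a_1a_2>0$, at $\sin^2\psi=a_1/(a_1+a_2)$. Take $\omega>0$ and regard $\Omega=\rho\omega$ as a function of $(R,Z)$. Then
\begin{equation}\label{eq:OmegaR}
 \Omega_R:=\partial_R\Omega=\omega^{-1}\cos\psi\,\big(\mu+(a_1+a_2)\sin^4\psi\big).
\end{equation}
Hence the medium is exceptional exactly when $\Omega_R$ vanishes at a zero of $\beta$ other than a pole.

Let $u_1,u_2$ and $v_1,v_2$ now be the co-ordinates of $u$ and $v$ in this basis. Put $h=\beta/\omega$, $\sigma=\sqrt{\alpha-h^2}>0$ and $X=(\omega u_1+hu_2,\,v_1,\,\sigma u_2,\,v_2,\,\vartheta)$. Then $E=|X|^2$ and \eqref{eq:ode} reads
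\begin{equation}\label{eq:L}
 X'=LX,\qquad
 L=\begin{pmatrix}0&\omega&0&h&0\\-\omega&0&0&0&0\\0&0&0&\sigma&0\\-h&0&-\sigma&0&-\gamma\\0&0&0&\gamma&-k\end{pmatrix}.
\end{equation}
We write $W=\e^{t\rho L}$ for the propagator and $J$ for the orthogonal matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus I_3$.

\begin{lem}\label{lem:W}
Uniformly in $t>0$ and $\xi\ne0$,
\begin{equation}\label{eq:W}
 \|W\|\lesssim\e^{-c\beta^2T},\qquad
 \|t^{-1}\partial_RW-\Omega_RJW\|\lesssim T^{-\frac12}\e^{-c\beta^2T}.
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume $\beta\ne0$. Identity \eqref{eq:id} holds with $Kv=\beta^{-1}(-v_2,v_1)$ and $\ell=(\beta^{-1}(\omega^2-\alpha),2)$. So \eqref{eq:decay} holds with $\delta=|\beta|/\max|\beta|$, which gives the first estimate.

Let $Q=\diag(h,h,1,1,1+k)$. We claim that $\int_0^\infty|QX|^2\,\d s\lesssim m^{-1}E(0)$. For the first two components this is \eqref{eq:decay}, and for the last it is \eqref{eq:diss}. For the other two, integrate
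\[
 \big(2\gamma^{-1}X_4X_5-\sigma^{-1}X_3X_4\big)'=X_3^2+X_4^2+\O\Big(|QX|\big(|hX_1|+(1+k)|X_5|\big)\Big)
\]
and use Young's inequality. This proves the claim.

Since $\e^{sL}$ is a contraction, $\|Q\e^{sL}\|$ is non-increasing in $s$, and the claim shows that it is $\O((ms)^{-1/2})$. Moreover $L^\top=\Sigma L\Sigma$ with $\Sigma=\diag(1,-1,1,-1,1)$, so $\|WQ\|=\|QW\|$. Splitting the time interval into halves and decreasing $c$, we find
\begin{equation}\label{eq:QW}
 \|WQ\|=\|QW\|\lesssim T^{-\frac12}\e^{-c\beta^2T}.
\end{equation}

The matrix $\partial_R(\rho L)-\omega^{-1}\Omega_RL$ has a vanishing upper left $2\times2$ block. Its other entries are bounded, except for the last diagonal entry, which is $\O(1+k)$. It therefore equals $B_1Q+QB_2$ with uniformly bounded $B_1$, $B_2$. Duhamel's formula gives
\[
 \partial_RW(t)=t\omega^{-1}\Omega_RLW(t)+\int_0^tW(t-t_1)(B_1Q+QB_2)W(t_1)\,\d t_1 .
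\]
By \eqref{eq:QW} and the first estimate, the integral is $\O(tT^{-1/2}\e^{-c\beta^2T})$. Finally, \eqref{eq:L} shows that $L=\omega J+B_3Q$ with $B_3$ bounded. One more use of \eqref{eq:QW} completes the proof.
\end{proof}

\subsection{Decay rates}

\begin{thm}[Non-exceptional hexagonal media]\label{thm:hex}
If $a_1a_2\ne0$ and \eqref{eq:exc} does not hold, then \eqref{eq:hexrate} holds for all exponents \eqref{eq:range}.
\end{thm}

\begin{proof}
We may assume $p<2$. As in \cite{Bre}, we use a dyadic partition $1=\sum_N\chi(\rho/N)$, $N\in2^{\mathbb Z}$, with $\chi\in C_0^\infty(\R_+)$. On the $N$-th shell $T\sim T_N:=tN^2/(1+N)^2$, and $T_N\le tN$. Once the $e_\phi$-component is removed, each entry of the kernel of $\chi(|\D|/N)S(t,\D)$ is a finite sum of entries of integrals
\[
 \mathcal I=\int\e^{\i x\cdot\xi}\,W\,g_1(\phi)g_2(\psi)\chi(\rho/N)\,\d\xi,
\]
where $g_1$ is a trigonometric polynomial and $g_2\in C^\infty[-\pi/2,\pi/2]$. It suffices to show
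\begin{equation}\label{eq:I}
 \|\mathcal I\|\lesssim N^3T_N^{-1}.
\end{equation}
Indeed, together with the trivial bound $N^3$ this gives $\|\mathcal I\|\lesssim N(1+N)^2(1+t)^{-1}$. By interpolation with $\|S\|\le1$, the $N$-th shell then contributes to $\|V(t,\cdot)\|_q$ at most a constant times
\[
 \big(N(1+N)^2(1+t)^{-1}\big)^{\frac1p-\frac1q}(1+N)^{-r}\|V_0\|_{p,r},
\]
and this is summable over $N$.

To prove \eqref{eq:I} we split $g_2$ by a partition of unity. If $g_2$ vanishes near the non-polar zeros of $\beta$, then $|\beta|\gtrsim\cos\psi$ on its support, and
\[
 \|\mathcal I\|\lesssim N^3\int_{-\pi/2}^{\pi/2}\e^{-cT_N\cos^2\psi}\cos\psi\,\d\psi\lesssim N^3T_N^{-1}.
\]
Since the medium is not exceptional, we may assume for the remaining pieces that $\cos\psi\ge\epsilon$ and $|\Omega_R|\ge2\epsilon$ on the support of $g_2$, with a fixed $\epsilon>0$. The zeros of $\beta$ are simple, so
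\begin{equation}\label{eq:shell}
 \int_{\rho\sim N}\e^{-c\beta^2T}\,\d\xi\lesssim N^3T_N^{-\frac12}.
\end{equation}

Let first $|\bar x|\ge\epsilon t$. As $W$ is independent of $\phi$, the $\phi$-integral is a finite combination of Bessel functions of $R|\bar x|$ with bounded coefficients. It is therefore $\O((R|\bar x|)^{-1/2})=\O(T_N^{-1/2})$, and \eqref{eq:I} follows from \eqref{eq:W} and \eqref{eq:shell}.

Let now $|\bar x|\le\epsilon t$. Then $x\cdot\xi=twR+x_3Z$, where $|w|\le\epsilon$ and $w$ is independent of $R$. The matrix $M=(\i wI+\Omega_RJ)^{-1}$ satisfies $M=\O(1)$ and $\partial_RM=\O(N^{-1})$. By \eqref{eq:W},
\[
 \e^{\i x\cdot\xi}W=t^{-1}M\,\partial_R\big(\e^{\i x\cdot\xi}W\big)+\O\big(T^{-\frac12}\e^{-c\beta^2T}\big).
\]
After an integration by parts in $R$, with $\d\xi=R\,\d R\,\d\phi\,\d Z$, the first term contributes $\O(N^2/t)$ to $\mathcal I$. The second contributes $\O(N^3/T_N)$ by \eqref{eq:shell}. Since $T_N\le tN$, this proves \eqref{eq:I}.
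\end{proof}

\subsection{Exceptional media}
Condition \eqref{eq:exc} is compatible with positivity of $A$. An example is $\tau_1=2$, $\tau_2=5$, $\mu=4$, $\lambda_1=\lambda_2=0$, for which $a_1=-6$ and $a_2=-3$. In such a medium a whole cone of undamped waves travels along the symmetry axis. This is the geometry of external conical refraction in crystal acoustics, cf.\ \cite{Mus}.

\begin{prop}\label{prop:exc}
In an exceptional medium there are Schwartz data such that $\|V(t,\cdot)\|_q\gtrsim t^{-1/2}$ for large $t$ and all $q\ge2$. In particular, \eqref{eq:hexrate} fails for $1<p<4/3$.
\end{prop}

\begin{proof}
Let $R_0=\sqrt{a_2/a_1}$ and $y=R-R_0Z$. We work near $(R,Z)=(R_0,1)$, where $|\beta|\sim|y|$. For $y=0$ the matrix $L$ is block diagonal, and by \eqref{eq:QW} its lower $3\times3$ block has no spectrum on the imaginary axis. So $\i\Omega$ is a simple eigenvalue of $\rho L$ there, with eigenvector $(1,\i,0,0,0)$. It continues to a smooth eigenvalue $\nu(R,Z)$ with a smooth eigenvector $Y(R,Z)$. We normalise $Y$ so that its vertical velocity $Y_2\cos\psi+Y_4\sin\psi$ equals $1$.

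The characteristic polynomial of $L$ is even in $h$, whence $\nu=\i\Omega+\O(y^2)$. Since $\Omega$ is $1$-homogeneous and $\Omega_R=0$ for $y=0$, we have $\Omega=c_0Z+\O(y^2)$ with $c_0=\Omega(R_0,1)$. Also $\Re\nu\le-cy^2$ by \eqref{eq:W}. Thus
\[
 \nu=\i c_0Z-g(Z)y^2+\O(|y|^3),\qquad \Re g(Z)>0.
\]
Consider the solution $X=\e^{t\nu}\zeta Y$, where $\zeta(R,Z)\ge0$ is a smooth cut-off with small support and $\zeta(R_0,1)=1$. At the point $x=(0,0,-c_0t)$ the third component of $U_t$ is a non-zero constant times
\[
 F(t)=\iint\e^{t(\nu-\i c_0Z)}\zeta\,R\,\d R\,\d Z.
\]
Rescaling $y$ by $t^{-1/2}$ and using dominated convergence, we obtain
\[
 \lim_{t\to\infty}t^{\frac12}F(t)=\int\sqrt{\pi/g(Z)}\;\zeta(R_0Z,Z)\,R_0Z\,\d Z.
\]
The limit has positive real part, so $\|V(t,\cdot)\|_\infty\gtrsim t^{-1/2}$. As $\hat V(t,\cdot)$ is supported in a fixed compact set, Bernstein's inequality gives $\|V(t,\cdot)\|_q\gtrsim\|V(t,\cdot)\|_\infty$.
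\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} F.~Alabau, P.~Cannarsa, V.~Komornik, \emph{Indirect internal stabilization of weakly coupled evolution equations}, J. Evol. Equ. \textbf{2} (2002), 127--150.

\bibitem{BZ} K.~Beauchard, E.~Zuazua, \emph{Large time asymptotics for partially dissipative hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 177--227.

\bibitem{Bre} P.~Brenner, \emph{On $L_p$--$L_{p'}$ estimates for the wave-equation}, Math. Z. \textbf{145} (1975), 251--254.

\bibitem{JR} S.~Jiang, R.~Racke, \emph{Evolution equations in thermoelasticity}, Chapman \& Hall/CRC, Boca Raton, 2000.

\bibitem{Lie} O.~Liess, \emph{Decay estimates for the solutions of the system of crystal optics}, Asymptotic Anal. \textbf{4} (1991), 61--95.

\bibitem{Mus} M.~J.~P.~Musgrave, \emph{Crystal acoustics}, Holden-Day, San Francisco, 1970.

\bibitem{RW} M.~Reissig, J.~Wirth, \emph{Anisotropic thermo-elasticity in 2D. Part I: A unified treatment}, Asymptot. Anal. \textbf{57} (2008), 1--27.

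\bibitem{SK} Y.~Shizuta, S.~Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

\bibitem{Sug} M.~Sugimoto, \emph{A priori estimates for higher order hyperbolic equations}, Math. Z. \textbf{215} (1994), 519--531.

\bibitem{UKS} T.~Umeda, S.~Kawashima, Y.~Shizuta, \emph{On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics}, Japan J. Appl. Math. \textbf{1} (1984), 435--457.

\bibitem{W2} J.~Wirth, \emph{Anisotropic thermo-elasticity in 2D. Part II: Applications}, Asymptot. Anal. \textbf{57} (2008), 29--40.

\bibitem{W} J.~Wirth, \emph{Thermo-elasticity for anisotropic media in higher dimensions}, arXiv:1109.3853 (2011).

\end{thebibliography}
\end{document}
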